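\documentclass[onecolumn,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\G}{{\cal G}}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\C}{{\cal C}}
\newcommand{\I}{{\cal I}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Stability of the spin-0 graviton in static backgrounds without symmetry
in Horava-Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Horava-Lifshitz theory with the projectability condition, the expansion of the de Sitter
space hides the instability of the spin-0 graviton if the kinetic coupling $\xi$ is tuned very
close to its relativistic value $\xi=0$. We study whether a static inhomogeneous background can
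do without this tuning. So far, such backgrounds have been excluded under planar symmetry and
with at most four spatial derivatives. We drop both restrictions. First, we show that static
modulated vacua do exist: every small cosmological constant $\Lambda>0$ supports a cubic crystal
with mean curvature of order $\Lambda$, if the global Hamiltonian constraint is not imposed.
Second, we prove that for every $\xi<0$, each static vacuum that is Euclidean on large scales,
periodic or not and of any amplitude, has either a ghost or the instability of the Minkowski
background. Third, each such vacuum is exponentially unstable for sufficiently small $|\xi|$.
Unless it contains arbitrarily large, nearly flat regions, its growth rate in the six-derivative
theory diverges at least as $1/|\xi|$. The cubic crystals are exponentially unstable for all
$\xi<0$, with at most one exception.
\end{abstract}

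\maketitle

\section{Introduction}
\renewcommand{\theequation}{1.\arabic{equation}} \setcounter{equation}{0}

Finding a theory of quantum gravity that is both unitary and renormalizable remains a central
problem of gravitational physics. The Horava-Lifshitz (HL) theory \cite{Horava} approaches it by
giving up Lorentz invariance in the ultraviolet (UV), so that the action may contain six spatial
derivatives and only two time derivatives. The general action with the projectability condition
was written down by Sotiriou, Visser and Weinfurtner (SVW) \cite{SVW}. This version has since been
proved renormalizable \cite{Ren}, and has asymptotically free fixed points \cite{AF}. It also
supplies a dark matter component as an integration constant \cite{DM}.

Its difficulties lie in the infrared (IR). The theory has a spin-0 graviton whose squared speed
$c_\psi^2=\xi/(2-3\xi)$ is negative whenever it is not a ghost, so the Minkowski background is
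unstable \cite{SVW,KA,BPS}. One remedy is to abandon projectability \cite{BPS}. Another is to use
the de Sitter background \cite{HWW}. Wang and Wu \cite{WW} showed that the high-order derivatives
and the expansion together suppress the instability on all scales, provided that
\bq
\lb{1.1}
M_*\lesssim H/|c_\psi| ,
\eq
where $M_*$ is the scale of the high-order terms and $H$ is the Hubble parameter. This requires an
extremely small $|\xi|$, for which the theory is strongly coupled, and the relativistic limit
has to be recovered from non-linear effects \cite{WW,Muk,IM}. They also noted that a mass term for
the spin-0 graviton would stabilize the Minkowski background.

On the other hand, the instability occupies a finite band of wavenumbers. In condensed matter this
often signals a spatially modulated ground state, and such a state has been found for the conformal
factor in $R+R^2$ gravity \cite{BR}. In the HL theory it would make the tuning (\ref{1.1})
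unnecessary. Recently, Mukohyama, Radkovski and Sibiryakov (MRS) \cite{MRS} examined this
possibility. Truncating the potential at four derivatives, they classified the maximally symmetric
static vacua and proved that there are no periodic or quasi-periodic ones with planar symmetry.
They left two questions open: backgrounds with less symmetry or none, and the effect of the
six-derivative terms.

In this paper we address both questions. In Sec.~II we formulate the stability analysis for an
arbitrary static background, and define the backgrounds that are Euclidean on large scales. They
include all smooth periodic metrics. In Sec.~III we construct static cubic crystals, which shows
that the non-existence theorem of MRS does not extend beyond planar symmetry. In Sec.~IV we prove
that, nevertheless, every static vacuum in our class has a ghost or the Minkowski instability, for
every $\xi<0$. A ghost of long wavelength need not be harmful \cite{GMS,MRS}, so in Sec.~V we look
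for growing modes. We find them in every such vacuum when $|\xi|$ is small, and in the crystals for
all $\xi<0$ except at most one value. Sec.~VI contains our conclusions and the cases that remain open.

The sign of the kinetic energy on curved slices has been studied before. Friedman and Higuchi
\cite{FH} and Giulini \cite{Giu} analyzed the signature of the DeWitt metric on superspace, and
Ref.~\cite{Giu} shows that, for $\xi=0$, negative Ricci curvature produces infinitely many negative
directions. Homogeneous and isotropic curved backgrounds of the HL theory were treated in
\cite{MFM,MRS}. We also borrow harmonic coordinates and large-scale limits from homogenization
theory \cite{JKO}, and index counting from the stability theory of Hamiltonian systems \cite{KP}.

\section{Static Backgrounds and Their Perturbations}
\renewcommand{\theequation}{2.\arabic{equation}} \setcounter{equation}{0}

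In this section we recall the action, derive the linearized equations, and specify the backgrounds
to be considered.

\subsection{The SVW Setup}

We set the lapse to one and use units with $16\pi G=1$. The vacuum action is \cite{SVW}
\bq
\lb{2.1}
S=\int dt\,d^3x\sqrt g\,\big(K_{ij}K^{ij}-\lambda K^2-{\cal L}_V\big),\qquad \lambda\equiv1-\xi ,
\eq
where $K_{ij}=(\dot g_{ij}-\nabla_iN_j-\nabla_jN_i)/2$ and
\bq
\lb{2.2}
\begin{split}
{\cal L}_V={}&2\Lambda-R+g_2R^2+g_3R_{ij}R^{ij}+g_4R^3+g_5RR_{ij}R^{ij}+g_6R^i_jR^j_kR^k_i\\
&+g_7R\nabla^2R+g_8\nabla_iR_{jk}\nabla^iR^{jk}.
\end{split}
\eq
Throughout we take $\xi<0$, the branch that is ghost-free in flat space and adjoins the
relativistic value. We write
\bq
\lb{2.3}
\mu\equiv\frac{\lambda}{3\lambda-1},\qquad
c^2\equiv|c_\psi|^2=1-2\mu=\frac{\lambda-1}{3\lambda-1}.
\eq

A static vacuum is a solution with $\dot g_{ij}=N_i=0$. It is a critical point of
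$V[g]=\int d^3x\sqrt g\,{\cal L}_V$, and does not depend on $\xi$. We do not impose the global
Hamiltonian constraint $V=0$, which may be satisfied on average over other parts of the universe
\cite{DM,MRS}. The results of Secs.~IV and V hold whether or not it is satisfied.

\subsection{Linear Perturbations}

Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ be the $L^2$ product and norm of the background metric $g$.
For a vector $X$ and a symmetric tensor $p$ we define
\bq
\lb{2.4}
(DX)_{ij}=\nabla_{(i}X_{j)},\qquad (D^*p)_j=-\nabla^ip_{ij},\qquad \G p=p-\mu(\tr p)\,g .
\eq
We define the Hessian $B$ of the potential by $V[g+h]=V[g]+\frac14\la h,Bh\ra+O(h^3)$. It is a
symmetric differential operator. Since $V$ is invariant under diffeomorphisms and $g$ is critical,
\bq
\lb{2.5}
BD=0,\qquad D^*B=0 .
\eq
In terms of the momentum $p_{ij}=K_{ij}-\lambda Kg_{ij}$ we have $K_{ij}=(\G p)_{ij}$, and the
kinetic energy is $\la p,\G p\ra$. The linearized equations read
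$\dot h=2\G p+2DN$, $\dot p=-\frac12Bh$ and $D^*p=0$. They yield the master equation
\bq
\lb{2.6}
\ddot p+B\G p=0,\qquad p\in\T\equiv\{p\in L^2:\ D^*p=0\}.
\eq
Note that $p$ is gauge-invariant, because it vanishes in the background. We denote by $P$ the
orthogonal projection on $\T$, and by $Q=1-P$ the projection on the closure of the tensors $DX$. On
$\T$ we have $B\G=BA$, where $A\equiv P\G P$ and $\|A\|\le1$.

We say that the background has a \emph{ghost} if $\la p,\G p\ra<0$ for some $p\in\T$. We say that it
is \emph{exponentially unstable}, with growth rate $\Gamma>0$, if there are wave packets $p_j\in\T$ with
\bq
\lb{2.7}
\|p_j\|=1,\qquad \|(B\G+\Gamma^2)p_j\|\to0 ,
\eq
or, in a periodic background, a Bloch mode with $B\G p=-\Gamma^2p$. By Duhamel's formula,
Eq.~(\ref{2.7}) excludes any bound $\|p(t)\|\le Ce^{\gamma t}\|\dot p(0)\|$ with $\gamma<\Gamma$ on
the solutions with $p(0)=0$.

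In flat space, with $\Lambda=0$, $B$ annihilates the longitudinal Fourier modes. It multiplies the
transverse-traceless ones by $k^2f_T$, and the scalar one,
$(\delta_{ij}-k_ik_j/k^2)e^{i{\bf k\cdot x}}$, by $k^2f_S$, where
\bq
\lb{2.8}
f_T=1+g_3k^2+g_8k^4,\qquad f_S=-1+\frac{k^2}{M_A^2}+\frac{k^4}{M_B^4},
\eq
with $M_A^{-2}=8g_2+3g_3$ and $M_B^{-4}=3g_8-8g_7$.\footnote{The sign in $M_B^{-4}$ is opposite to
the one printed in \cite{WW}. It agrees with \cite{MRS}, as is seen by integrating the $g_7$ term
by parts.} Then Eq.~(\ref{2.6}) gives the known relation $\omega^2=c^2k^2f_S$ for the spin-0
graviton. We assume that $f_T>0$ for all $k$, and that both gravitons are stable in the UV, in one
of the following two senses:
\begin{itemize}
\item $z=3$, the full theory, with $g_8>0$ and $M_B^{-4}>0$;
\item $z=2$, the truncation used by MRS, with $g_4=\dots=g_8=0$, $g_3>0$ and $M_A^{-2}>0$.
\end{itemize}
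In both cases $B$ has order $2z$, and $f_S$ has a single positive zero $k_*$, which is simple. The
unstable modes of flat space are those with $0<k<k_*$.

\subsection{Backgrounds that Are Euclidean on Large Scales}

A candidate for our universe may be strongly curved on microscopic scales, but should resemble flat
space on large ones. We call a smooth metric on $\RR^3$ \emph{Euclidean on large scales} if
\begin{enumerate}
\item[(i)] $C^{-1}\delta_{ij}\le g_{ij}\le C\delta_{ij}$ for some constant $C$, and each partial
derivative of $g_{ij}$ is bounded;
\item[(ii)] there are functions $\theta^a$, $a=1,2,3$, such that $\nabla^2\theta^a=0$ and
$\theta^a-x^a$ is bounded.
\end{enumerate}
No smallness is required, and the $\theta^a$ need not be coordinates. Every periodic metric
qualifies: $\nabla^2x^a$ has zero average over a cell, so $\nabla^2w^a=-\nabla^2x^a$ has a periodic
solution, and we take $\theta^a=x^a+w^a$. So does every metric, quasi-periodic or disordered, that
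satisfies (i) in the harmonic gauge $\partial_i(\sqrt g\,g^{ij})=0$. By interior elliptic estimates,
all derivatives of $\theta^a$ are bounded.

We say that $g$ has a \emph{flat limit} if some sequence of translates $g(\cdot+x_n)$ converges to a
flat metric, with all derivatives, on compact sets. A periodic metric has a flat limit only if it is
flat.

\section{Static Crystals}
\renewcommand{\theequation}{3.\arabic{equation}} \setcounter{equation}{0}

A scalar wave with $k=k_*$ is static at linear order. At second order its averaged stress is
directed along its wave vector, and cannot be balanced by the isotropic stress of $\Lambda$. Three
orthogonal waves of equal amplitude, however, have an isotropic averaged stress. We now turn this
observation into an exact solution, by the bifurcation argument of \cite{CR}.

On the torus $\RR^3/(2\pi\mathbb Z)^3$, let $g_{ij}=\ell^2(\delta_{ij}+h_{ij})$. We take $h$ to have
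zero mean, to satisfy $\partial_ih_{ij}=0$, and to be invariant under the signed permutations of the
axes. Let ${\cal X}^s$ be the Sobolev space $H^s$ of such tensors, with $s\ge2$, and let ${\cal P}$
be the flat $L^2$ projection on transverse tensors of zero mean. The tensor density
$E^{ij}=\delta V/\delta h_{ij}$ inherits the cubic symmetry. We first solve
\bq
\lb{3.1}
{\cal P}E=0,\qquad \partial V/\partial\ell=0 .
\eq

Let $B_\ell$ be the flat operator of Sec.~II~B, with $k=|{\bf n}|/\ell$ and ${\bf n}\in\mathbb Z^3$.
For $\ell=1/k_*$ its kernel on transverse tensors of zero mean consists of the scalar modes with
$|{\bf n}|=1$. The only invariant combination of them is
\bq
\lb{3.2}
h^{(1)}=2\,\mathrm{diag}\big(\cos x^2+\cos x^3,\ \cos x^1+\cos x^3,\ \cos x^1+\cos x^2\big).
\eq
We set $h=\epsilon(h^{(1)}+w)$ and $\Lambda=\epsilon^2\hat\Lambda$, where $w\in{\cal X}^{s+2z}$ is
orthogonal to $h^{(1)}$. Then $\epsilon^{-1}{\cal P}E\in{\cal X}^s$ and
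$\epsilon^{-2}\partial_\ell V$ are smooth functions of $(\epsilon,w,\ell,\hat\Lambda)$, including at
$\epsilon=0$. There the two equations become
\bq
\lb{3.3}
B_\ell(h^{(1)}+w)=0,\qquad
\partial_\ell\Big\{\ell^3\Big[2\hat\Lambda+\tfrac14\,
\overline{(h^{(1)}+w)\cdot B_\ell(h^{(1)}+w)}\Big]\Big\}=0 ,
\eq
where the bar is the flat average. Since $\overline{|h^{(1)}|^2}=12$, the square bracket equals
$2\hat\Lambda+3k^2f_S$ for $w=0$, with $k=1/\ell$. Hence Eq.~(\ref{3.3}) is solved by
\bq
\lb{3.4}
w=0,\qquad \ell=\frac1{k_*},\qquad
\hat\Lambda=k_*^4\,\frac{df_S}{dk^2}\Big|_{k_*}=k_*^2\Big(1+\frac{k_*^4}{M_B^4}\Big)>0 .
\eq

The derivative of the first equation with respect to $(w,\ell)$ is an isomorphism onto
${\cal X}^s$. Indeed, $B_\ell$ is invertible on the complement of $h^{(1)}$, and the variation of
$\ell$ gives a non-zero multiple of $h^{(1)}$ because the zero $k_*$ is simple. The first equation
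does not contain $\hat\Lambda$, while the second has a non-zero derivative with respect to it. The
implicit function theorem therefore gives a solution of Eq.~(\ref{3.1}) for all small $\epsilon$,
depending smoothly on $\epsilon$.

It remains to show that $E=0$. From Eq.~(\ref{3.1}),
\bq
\lb{3.5}
0=\ell\,\partial_\ell V=2\int d^3x\,E^{ij}(\delta_{ij}+h_{ij})=2\int d^3x\,E^{ii}.
\eq
By symmetry the mean of $E^{ij}$ is proportional to $\delta^{ij}$, so it vanishes. Together with
${\cal P}E=0$, this gives $E^{ij}=\partial^{(i}Y^{j)}$ for some periodic $Y$. For such a tensor the
Fourier series shows that $\|E\|\le\sqrt2\,\|\partial_iE^{ij}\|$, in the flat norm. On the other hand,
the Bianchi identity reads $\partial_iE^{ij}=-\Gamma^j_{ik}E^{ik}$, and $\Gamma^j_{ik}=O(\epsilon)$
uniformly. Thus $E=0$ for small $\epsilon$. The equations $E=0$ and $\partial_ih_{ij}=0$ form an
elliptic system, so $h$ is smooth.

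Expanding the curvature and its volume average, we find
\bq
\lb{3.6}
\Lambda=\epsilon^2k_*^2\Big(1+\frac{k_*^4}{M_B^4}\Big)+O(\epsilon^3),\qquad
R=4\epsilon k_*^2\sum_{a=1}^3\cos x^a+O(\epsilon^2),\qquad
R_{\rm av}=3\epsilon^2k_*^2+O(\epsilon^3).
\eq
The maxima of $R$ are isolated, so the solution has no planar symmetry. We have arrived at the
following result.

\medskip\noindent
{\bf (A)} {\em For every sufficiently small $\Lambda>0$, the theory has a smooth, non-flat, triply
periodic static vacuum with cubic symmetry. Its period tends to $2\pi/k_*$ as $\Lambda\to0$, and its
mean curvature is $3\Lambda/(1+k_*^4/M_B^4)+O(\Lambda^{3/2})$.}
\medskip

These solutions have the microscopic modulation and low mean curvature sought in \cite{MRS}, and they
exist in the truncated theory too. The average of ${\cal L}_V$ is $2\Lambda+O(\epsilon^3)$, so they
do not satisfy the global Hamiltonian constraint by themselves.

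\section{Ghosts in Inhomogeneous Backgrounds}
\renewcommand{\theequation}{4.\arabic{equation}} \setcounter{equation}{0}

We now turn to stability, for an arbitrary metric that is Euclidean on large scales. In flat space
the momentum constraint forbids a slowly varying dilatation $p=\phi g$, which would have negative
kinetic energy. We shall see that it can do so only because flat space has translational Killing
vectors in all three directions.

\subsection{The Kinetic Energy}

Let us define
\bq
\lb{4.1}
\beta\equiv\inf_{\phi\in L^2}\frac{\|Q(\phi g)\|}{\|\phi\|}
=\inf_{\phi\in L^2}\ \sup_X\frac{\la\phi,\nabla_iX^i\ra}{\|\phi\|\,\|DX\|},
\eq
where $X$ runs over smooth vector fields of compact support. This is the Riemannian analogue of the
inf-sup constant of incompressible elasticity \cite{Brezzi}. The adjoint of the map
$\tr:\T\to L^2$ is $\phi\mapsto P(\phi g)$, and $\|P(\phi g)\|^2=3\|\phi\|^2-\|Q(\phi g)\|^2$. Both
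maps therefore have squared norm $3-\beta^2$, and
\bq
\lb{4.2}
\inf_{p\in\T}\frac{\la p,\G p\ra}{\|p\|^2}=1-\mu(3-\beta^2)=\frac{\lambda\beta^2-1}{3\lambda-1}.
\eq
So there is a ghost if and only if $\lambda\beta^2<1$. In flat space $\beta=1$, and
Eq.~(\ref{4.2}) gives $c^2$. Our aim is to show that $\beta=0$ if $g$ has no flat limit.

\subsection{Approximate Killing Vectors}

For a vector field $X$, let $\hat X^a\equiv X^i\partial_i\theta^a$. Fix $a$, and write
$\theta=\theta^a$ and $u=\hat X^a$. The tensor
\bq
\lb{4.3}
T_{ij}=\theta_{,i}u_{,j}+u_{,i}\theta_{,j}-g_{ij}\,\theta^{,k}u_{,k}
\eq
satisfies $\nabla^iT_{ij}=\theta_{,j}\nabla^2u$ and $|T|^2\le3|\nabla\theta|^2|\nabla u|^2$. If $X$ has
compact support, then $\la T,DX\ra=-\la u,\nabla^2u\ra=\|\nabla u\|^2$. It follows that
\bq
\lb{4.4}
\|\nabla\hat X^a\|\le\sqrt3\,\sup|\nabla\theta^a|\;\|DX\| .
\eq

Translations act on the pair $\sigma=(g,\theta)$ by
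$\tau_x\sigma=\big(g(\cdot+x),\,\theta(\cdot+x)-x\big)$. Let $\Omega$ be the closure of the set of
translates, in the topology of smooth convergence on compact sets. It is a compact metrizable space,
and all its elements satisfy (i) and (ii) with the same bounds. For $\sigma\in\Omega$ we define the
linear space
\bq
\lb{4.5}
\K(\sigma)=\{v\in\RR^3:\ \hat X\equiv v\ \mbox{for some Killing vector $X$ of $\sigma$}\}.
\eq
It is unchanged by translations. Below, $\|\cdot\|_{(L)}$ is the $L^2$ norm on the ball $|x|<L$. We
need the following compactness property:
\begin{quote}
$(*)$ If $\sigma_j\to\sigma$ in $\Omega$, and $X_j$ are smooth vector fields such that
$\|DX_j\|_{(L)}\to0$ and $\|\hat X_j-v\|_{(L)}\to0$ for every $L$, with $v$ constant, then
$v\in\K(\sigma)$.
\end{quote}
Here $DX_j$ and $\hat X_j$ are computed with $\sigma_j$.

To prove $(*)$, note that the map $\theta$ of $\sigma$ is at a bounded distance from the identity,
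and hence is onto. By Sard's theorem its Jacobian is bounded away from zero on some ball $U$, so
$X_j$ is bounded in $L^2(U)$. Korn's second inequality \cite{JKO} bounds the $H^1$ norm of $X$ on
$|x|<L$ by $C_L(\|DX\|_{(L)}+\|X\|_{(L)})$. The constant is uniform on $\Omega$, because the
Christoffel symbols are bounded. Suppose that $\|X_j\|_{(L)}$ were unbounded for a ball containing
$U$. By Rellich's theorem, a subsequence of $X_j/\|X_j\|_{(L)}$ would converge to a Killing vector of
unit norm that vanishes on $U$. This is impossible, since a Killing vector vanishing on an open set
vanishes identically. Thus $X_j$ is bounded in $H^1$ on every ball, and a subsequence converges to a
Killing vector with $\hat X=v$.

By Zorn's lemma, $\Omega$ contains a minimal non-empty, closed, translation-invariant subset
$\Omega_0$. For fixed $v$, the set of $\sigma\in\Omega_0$ with $v\in\K(\sigma)$ is invariant, and it
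is closed by $(*)$. So it is either empty or all of $\Omega_0$, and $\K(\sigma)$ is one and the same
space $\K$ for all $\sigma\in\Omega_0$.

If $\K=\RR^3$, there are Killing vectors with $X_b^i\partial_i\theta^a=\delta^a_b$. Then the
$\theta^a$ are local coordinates everywhere, $X_b=\partial/\partial\theta^b$, and the metric has
constant components. So $g$ has a flat limit.

Assume from now on that $g$ has no flat limit. Then there is a unit vector $\nu\in\RR^3$ orthogonal
to $\K$. We claim that for each $\delta>0$ there are constants $L$, $C$ and a neighborhood of
$\Omega_0$ in $\Omega$ in which all smooth $X$ satisfy
\bq
\lb{4.6}
\|\nu\cdot\hat X\|_{(1)}\le\delta\|\hat X\|_{(1)}+C\big(\|DX\|_{(L)}+\|\nabla\hat X\|_{(L)}\big).
\eq
Otherwise there would be a sequence $\sigma_j\to\sigma\in\Omega_0$ and fields $X_j$ with
$\|\nu\cdot\hat X_j\|_{(1)}=1$, $\|\hat X_j\|_{(1)}\le1/\delta$ and
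$\|DX_j\|_{(j)}+\|\nabla\hat X_j\|_{(j)}\le1/j$. By Poincar\'e's inequality, a subsequence of
$\hat X_j$ would converge on every ball to a constant $v$ with $\nu\cdot v\ne0$. But $(*)$ gives
$v\in\K$, a contradiction.

\subsection{The Large-Scale Limit}

Suppose that $\beta>0$. Choose translates $\sigma_n=(g_n,\theta_n)$ of $(g,\theta)$ that approach a
point of $\Omega_0$ so fast that $\tau_x\sigma_n$ is within $1/n$ of $\Omega_0$ for all $|x|\le n^2$.
Each $g_n$ has the same constant $\beta$. Along a subsequence, the functions $\sqrt{g_n}(ny)$ of
$y\in\RR^3$ converge weak-$*$ in $L^\infty$ to a function $\rho(y)$, bounded above and below by
positive constants.

For a smooth $\varphi$ of compact support, set $\phi_n=n^{-3/2}\varphi(\theta_n/n)$. Then
$\|\phi_n\|^2\to\int\rho\varphi^2d^3y$. By Eq.~(\ref{4.1}) there are compactly supported $X_n$ with
\bq
\lb{4.7}
\|DX_n\|=1,\qquad \la\phi_n,\nabla_iX_n^i\ra\ge\tfrac12\beta\|\phi_n\| .
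\eq
Let $Y_n(y)=n^{1/2}\hat X_n(ny)$. By Eq.~(\ref{4.4}) and Sobolev's inequality,
\bq
\lb{4.8}
\|\partial Y_n\|_{L^2}+\|Y_n\|_{L^6}\le C_0 ,
\eq
where $C_0$ depends on neither $n$ nor $\varphi$. A subsequence converges in $L^2$ on every ball to
a field $Y$ obeying the same bound. Integrating by parts in Eq.~(\ref{4.7}), and using
$\theta_n(ny)/n=y+O(1/n)$, we obtain
\bq
\lb{4.9}
-\int\rho\,Y^a\partial_a\varphi\,d^3y\ge\frac\beta2\Big(\int\rho\,\varphi^2d^3y\Big)^{1/2}.
\eq

Next, we apply Eq.~(\ref{4.6}) to $X_n$ on the ball centered at $x$, square it, and integrate over
$|x|\le nr$. By Eqs.~(\ref{4.4}) and (\ref{4.7}), the derivative terms contribute an amount bounded
in $n$. The other two terms carry a factor $n^2$ when written in terms of $Y_n$. Dividing by $n^2$
and taking the limit, we find
\bq
\lb{4.10}
\int_{|y|<r}(\nu\cdot Y)^2d^3y\le C\delta^2\int_{|y|<r}|Y|^2d^3y ,
\eq
with $C$ independent of $\delta$. Since $\delta$ and $r$ are arbitrary, $\nu\cdot Y=0$.

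Finally, take $\varphi=\chi(y)\cos(\kappa\,\nu\cdot y)$, with a fixed $\chi\ne0$ of compact support,
and call the corresponding field $Y_\kappa$. Because $\nu\cdot Y_\kappa=0$, the left-hand side of
Eq.~(\ref{4.9}) equals
\bq
\lb{4.11}
-\int\rho\,Y_\kappa^a\,\partial_a\chi\,\cos(\kappa\,\nu\cdot y)\,d^3y .
\eq
By Eq.~(\ref{4.8}) and Rellich's theorem, the functions $\rho Y^a_\kappa\partial_a\chi$ lie in a compact
subset of $L^1$. The Riemann-Lebesgue lemma holds uniformly on such a set, so (\ref{4.11}) tends to
zero as $\kappa\to\infty$. The right-hand side of Eq.~(\ref{4.9}), however, tends to
$(\beta/2)(\frac12\int\rho\chi^2d^3y)^{1/2}>0$. This contradiction shows that
\bq
\lb{4.12}
\beta=0\quad\mbox{if $g$ has no flat limit.}
\eq

No field equation has been used. So Eq.~(\ref{4.12}) holds for any potential, and also on the slices
of time-dependent solutions. In particular, the kinetic energy of the de Sitter background used in
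\cite{HWW,WW} ceases to be positive under any periodic deformation that curves its slices, however weak.

\subsection{Backgrounds with a Flat Limit}

Now let $g$ be a static vacuum whose translates $g_n$ converge to a flat metric $g_\infty$. The
limit is isometric to Euclidean space and also solves the field equations, so $\Lambda=0$. In
Cartesian coordinates of $g_\infty$, take
\bq
\lb{4.13}
h=\chi({\bf x}/L)\cos({\bf k\cdot x})\,g_\infty,\qquad 0<k<k_*,\qquad \Gamma^2=-c^2k^2f_S(k).
\eq
By Sec.~II~B, $p_\infty=B_\infty h$ satisfies
$\|(B_\infty\G_\infty+\Gamma^2)p_\infty\|=O(1/L)\|p_\infty\|$. The tensors $p_n=B_nh$, formed with the
Hessians of $g_n$, satisfy the momentum constraint exactly, by Eq.~(\ref{2.5}). At fixed $L$ they
converge smoothly to $p_\infty$. Letting first $n$ and then $L$ tend to infinity, we obtain the wave
packets of Eq.~(\ref{2.7}). Combining this with Eqs.~(\ref{4.2}) and (\ref{4.12}), we conclude:

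\medskip\noindent
{\bf (B)} {\em Let $g$ be a static vacuum that is Euclidean on large scales, and let $\xi<0$. If $g$
has a flat limit, it is exponentially unstable, with all the growth rates of the Minkowski
background. If it has none, it has a ghost, and the infimum (\ref{4.2}) equals $-1/(3\lambda-1)$. In
particular, every non-flat periodic vacuum has a ghost.}
\medskip

Unlike the homogeneous mode of the scale factor, these ghosts are normalizable perturbations.

\section{Exponential Instability}
\renewcommand{\theequation}{5.\arabic{equation}} \setcounter{equation}{0}

In this section we show that backgrounds without a flat limit also have growing modes. We use the
elliptic operator $\tB=B+(DD^*)^z$, whose properties are derived in Appendix A. It commutes with $P$,
coincides with $B$ on $\T$, and satisfies $\tB\ge-b$ for some $b\ge1$. We denote by $\Pi$ its spectral
projection on $(-\infty,1]$. None of these objects depends on $\xi$.

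\subsection{Near the Relativistic Value of $\xi$}

Let us first note that a background without a flat limit has a negative Ricci eigenvalue somewhere.
Suppose, to the contrary, that $R_{ij}\ge0$. For $u$ of compact support, Bochner's identity
\bq
\lb{5.1}
\|\nabla\nabla u\|^2=\|\nabla^2u\|^2-\int\Ric(\nabla u,\nabla u)
\eq
shows that $X=\nabla u$ makes the ratio in Eq.~(\ref{4.1}) at least one for $\phi=\nabla^2u$. These
$\phi$ are dense in $L^2$, because a complete manifold of infinite volume has no non-zero
square-integrable harmonic function. Hence $\beta\ge1$, contrary to Eq.~(\ref{4.12}).

We may therefore choose a constant covector $n_i$ and a ball in which $R^{ij}n_in_j<0$. For a fixed
$\chi\ne0$ supported in this ball, and large $k$, we set
\bq
\lb{5.2}
u=k^{-2}\chi(x)\cos(k\,n_ix^i),\qquad p_0=\nabla\nabla u-g\,\nabla^2u-u\,\Ric .
\eq
This is the adjoint of the linearized scalar curvature, applied to $u$. The contracted Bianchi
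identity gives
\bq
\lb{5.3}
D^*p_0=\tfrac12u\,\nabla R ,
\eq
so $p_0$ is of order one and violates the constraint only at order $k^{-2}$. Using Eq.~(\ref{5.1}) and
integrating by parts, we find
\bq
\lb{5.4}
\begin{split}
\|p_0\|^2&=2\|\nabla^2u\|^2-2\int R|\nabla u|^2+\int\Ric(\nabla u,\nabla u)+O(\|u\|^2),\\
\|\tr p_0\|^2&=4\|\nabla^2u\|^2-4\int R|\nabla u|^2+O(\|u\|^2).
\end{split}
\eq
Therefore, for large $k$,
\bq
\lb{5.5}
\la p_0,\G p_0\ra=2c^2\Big(\|\nabla^2u\|^2-\int R|\nabla u|^2\Big)+\int\Ric(\nabla u,\nabla u)+O(k^{-4})
\le C_1c^2-\frac{2a}{k^2},
\eq
where $a$ and $C_1$ are positive and independent of $\xi$. We choose
\bq
\lb{5.6}
k=\sqrt{a/C_1}\;c^{-1},
\eq
which is large when $|\xi|$ is small. Then $\la p_0,\G p_0\ra\le-ak^{-2}$. So the ghosts extend to
wavenumbers of order $1/c$, where the potential energy is large and positive.

To impose the constraint exactly, let $p=(1-\Pi)Pp_0\in\T$. Because of the oscillations, the
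$H^{-m}$ norms of $p_0$ and $\G p_0$ are $O(k^{-m})$ for every $m$. By Eq.~(\ref{A.2}), $\Pi p_0$ and
$\Pi\G p_0$ are then $O(k^{-3})$ in $L^2$. By Eq.~(\ref{5.3}), $\tB Qp_0=(DD^*)^zp_0$ oscillates with
amplitude $O(k^{2z-3})$, so that
\bq
\lb{5.7}
\|(1-\Pi)Qp_0\|\le C\|(DD^*)^zp_0\|_{H^{-2z}}=O(k^{-3}).
\eq
Thus $\|p-p_0\|=O(k^{-3})$, and
\bq
\lb{5.8}
\la p,\G p\ra\le-ak^{-2}+O(k^{-3}),\qquad \la p,B^{-1}p\ra=O(k^{-2z}),\qquad \|\Pi\G p\|=O(k^{-3}).
\eq
Taking $s_0=a'k^{2z-2}$ with a small enough constant $a'>0$, we have, for large $k$,
\bq
\lb{5.9}
s_0\ge2b,\qquad \la p,\G p\ra+s_0\la p,B^{-1}p\ra+\|\Pi\G p\|^2<0 .
\eq
In Appendix A we prove that Eq.~(\ref{5.9}) implies an exponential instability with $\Gamma^2\ge s_0$.
Since $c^2\simeq|\xi|/2$, we reach the following conclusion.

\medskip\noindent
{\bf (C)} {\em Every static vacuum that is Euclidean on large scales is exponentially unstable for
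all sufficiently small $|\xi|$. If it has no flat limit, there are constants $\xi_0,\gamma_0>0$,
depending on the background and the potential, such that it has a growth rate}
\bq
\lb{5.10}
\Gamma\ge\gamma_0\,|\xi|^{-(z-1)/2}\qquad\mbox{\em for }-\xi_0<\xi<0 .
\eq

In the full theory this is $\Gamma\ge\gamma_0/|\xi|$. The behavior is opposite to that of flat space,
where $\Gamma\propto|\xi|^{1/2}$. The limit $\xi\to0^-$, which helps to satisfy Eq.~(\ref{1.1}), makes
these backgrounds more unstable.

\subsection{Periodic Backgrounds at Arbitrary $\xi$}

For a periodic vacuum we can go beyond small $|\xi|$. Let $\T_q$, $A_q$ and $B_q$ be the space and
operators of Sec.~II~B for tensors with Bloch momentum $q$. The spectrum of $B_q$ is discrete. Let
$\I(q)$ be the number of its negative eigenvalues, which does not depend on $\xi$. We call $q$ regular
if $B_q$ is invertible. The negative and zero eigenspaces of $B_q$ are those of the elliptic operator
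$\tB_q$, which is analytic in $q$. Hence the regular momenta form an open set on which $\I$ is locally
constant. By the analytic Fredholm theorem, they are dense on any line that contains one of them.

We write $A_q=1-\mu{\cal M}_q$, where ${\cal M}_qp=P_q[(\tr P_qp)\,g]$ is also independent of $\xi$. By
Eq.~(\ref{A.4}), the spectrum of ${\cal M}_q$ above $2$ consists of isolated eigenvalues $m_j(q)$ of
finite multiplicity. The negative modes of $A_q$ are those with $m_j>1/\mu=3-1/\lambda$.

Suppose that $q$ is regular and that there is no growing Bloch mode. Then $A_q+sB_q^{-1}$ has no
kernel for $s>0$, since a null vector would satisfy $B_qA_qp=-sp$. Its essential spectrum is
positive, so the number of its negative eigenvalues is independent of $s$. For large $s$ this number
is $\I(q)$. Indeed, the operator is then negative on the negative subspace of $B_q$, and by
Eq.~(\ref{A.4}) and interpolation it is positive on the positive subspace. Comparing with small $s$,
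we obtain
\bq
\lb{5.11}
\#\{j:\ m_j(q)>3-1/\lambda\}\ \le\ \I(q)\ \le\ \#\{j:\ m_j(q)\ge3-1/\lambda\}.
\eq

Now assume that there is no growing Bloch mode for two values $\lambda_1<\lambda_2$. We use the first
inequality for $\lambda_1$ and the second for $\lambda_2$. They show that, for regular $q$, no
$m_j(q)$ lies in the interval $(3-1/\lambda_1,\,3-1/\lambda_2)$, and exactly $\I(q)$ of them lie
above it.

Let $q_1$ and $q_2$ be regular. The projection $P_q=1-D_q(D_q^*D_q)^{-1}D_q^*$ is norm-continuous in
$q$, except where there is a Killing vector with Bloch momentum $q$. There are at most six such
momenta in the Brillouin zone, because the Killing algebra has dimension at most six. After a small
displacement of $q_1$ and $q_2$, the segment joining them avoids these momenta. Along it the
eigenvalues $m_j$ vary continuously, and they avoid the above interval on a dense set. They therefore
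avoid it everywhere, and none can cross it. Hence $\I(q_1)=\I(q_2)$.

For the crystals of Sec.~III, take $q_1=(\frac12,0,0)$ and $q_2=(\frac12,\frac12,\frac12)$. At
$\epsilon=0$ both are regular, since $|q_i+{\bf n}|$ is never $0$ or $1$. The negative modes are the
scalar ones with $|q_i+{\bf n}|<1$, so that $\I(q_1)=2$ and $\I(q_2)=8$. By continuity of $\tB_q$, the
same holds for small $\epsilon$. Thus we have:

\medskip\noindent
{\bf (D)} {\em If $\I(q)$ takes different values at two regular momenta, a periodic static vacuum
has an exponentially growing Bloch mode for every $\xi<0$, with at most one exception. This applies to
the crystals of (A), for all sufficiently small $\Lambda$.}

\section{Conclusions}
\renewcommand{\theequation}{6.\arabic{equation}} \setcounter{equation}{0}

We have extended the stability analysis of the spin-0 graviton in the projectable HL theory to static
backgrounds without symmetry, keeping the full six-derivative potential. Static modulated vacua with
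low mean curvature exist for every small $\Lambda>0$. However, no static vacuum that is Euclidean on
large scales is free of both ghosts and exponential instabilities, for any $\xi<0$. The obstruction
comes from the kinetic term and the momentum constraint, so it cannot be removed by adjusting the
coefficients of the high-order terms. Moreover, each of these vacua is exponentially unstable when
$|\xi|$ is small enough.

Consequently, within this class the mass term considered in \cite{WW} cannot be replaced by a
spontaneous modulation of space without introducing a ghost. Of the two scenarios discussed by MRS,
only the time-dependent one, with a tuning such as (\ref{1.1}), can be ghost-free and stable. Our
results do not establish that it is so beyond the backgrounds already studied.

Some cases remain open. The threshold $\xi_0$ in (C) depends on the background. For $|\xi|\ge\xi_0$ we
have proved the presence of a ghost, but not exponential growth, if a background without a flat limit
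is aperiodic or does not meet the hypothesis of (D). The same applies to the possible exceptional
value in (D). We have not considered matter sources, stationary solutions with a shift, or the
non-linear development of the instabilities.

\section*{Appendix A: Spectral Estimates}
\renewcommand{\theequation}{A.\arabic{equation}} \setcounter{equation}{0}

In this Appendix we prove the operator statements used in Sec.~V. The background is a static vacuum
satisfying (i).

\subsection*{1. The operator $\tB$}

The principal symbol of $B$ is the same as in flat space. By the assumptions after Eq.~(\ref{2.8}),
it is positive on transverse tensors and zero on longitudinal ones. The reverse is true of
$(DD^*)^z$. So $\tB$ is symmetric and uniformly strongly elliptic, and its coefficients have bounded
derivatives of all orders. Such an operator is self-adjoint on $H^{2z}$ and bounded below, and obeys
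the usual elliptic estimates in all Sobolev spaces \cite{Shubin}. With $W=\tB+b+1\ge1$, interpolation
and duality give the equivalence of norms
\bq
\lb{A.1}
\|v\|_{H^m}\asymp\|W^{m/2z}v\|,\qquad m\in\mathbb Z .
\eq
In particular, for $m\ge0$,
\bq
\lb{A.2}
\|\Pi v\|\le C_m\|v\|_{H^{-m}},\qquad \|\tB^{-m/2z}(1-\Pi)v\|\le C_m\|v\|_{H^{-m}} .
\eq
By Eq.~(\ref{2.5}), $D^*W=[(D^*D)^z+b+1]D^*$. The operator in brackets is elliptic and positive, so
$W^{-1}$ maps $\T$ into itself. Hence $P$ commutes with $\tB$. The latter equals $B$ on $\T$, and
$(DD^*)^z$ on its complement.

\subsection*{2. A lower bound on the kinetic energy}

For $p\in\T$, let $u=(1-\nabla^2)^{-1}\tr p$ and $U=\nabla\nabla u-g\nabla^2u$. The constraint gives
$\la p,\nabla\nabla u\ra=0$. Using also Eq.~(\ref{5.1}), we find
\bq
\lb{A.3}
\la p,U\ra=\|\tr p\|^2-\|\tr p\|^2_{H^{-1}},\qquad \|U\|^2\le2\|\tr p\|^2+C\|\tr p\|^2_{H^{-1}} .
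\eq
Then $\|p-U/2\|^2\ge0$ yields $\|\tr p\|^2\le2\|p\|^2+C\|p\|^2_{H^{-1}}$, and so
\bq
\lb{A.4}
\la p,\G p\ra\ge c^2\|p\|^2-C\|p\|^2_{H^{-1}} .
\eq
The same proof applies in each Bloch sector, where the last term is a compact perturbation.

\subsection*{3. The criterion for instability}

Suppose that $p\in\T$ satisfies $\Pi p=0$ and Eq.~(\ref{5.9}). We split $\T=\T_-\oplus\T_+$ into the
spectral subspaces $B<0$ and $B\ge0$, and let $J=\mp1$ on $\T_\mp$. Consider the quadratic form
\bq
\lb{A.5}
\la y,\C y\ra\equiv\la|B|^{1/2}y,\,A|B|^{1/2}y\ra,\qquad y\in\T\cap H^z .
\eq
By Eqs.~(\ref{A.1}) and (\ref{A.4}) and interpolation, it is bounded below by
$c'\|y\|^2_{H^z}-C'\|y\|^2$, with $c'>0$. So it is closed, and defines a self-adjoint operator $\C$
that is bounded below. Its blocks satisfy $\|\C_{--}\|\le b$, and $\C_{+-}=\C_{-+}^*$ is bounded
because $\T_-$ consists of smooth tensors, by Eq.~(\ref{A.1}). For $s\ge2b$ we define on $\T_+$
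\bq
\lb{A.6}
\Sigma(s)=\C_{++}+s+\C_{+-}(s-\C_{--})^{-1}\C_{-+} .
\eq
The bottom of its spectrum is continuous in $s$. It tends to $+\infty$ with $s$, since the last term
is non-negative. For $y_+=B^{-1/2}p$ we have
\bq
\lb{A.7}
\la y_+,\Sigma(s_0)y_+\ra\le\la p,\G p\ra+s_0\la p,B^{-1}p\ra+\frac{b}{s_0-b}\|\Pi\G p\|^2<0 .
\eq
Hence the bottom of the spectrum is zero at some $s\ge s_0$.

At this $s$, choose unit vectors $y^j_+$ in the spectral subspaces $[0,1/j]$ of $\Sigma(s)$. Then
$\Sigma(s)y_+^j\to0$ in the norm of the form, that is, in $H^z$. Set
\bq
\lb{A.8}
y^j=y^j_++(s-\C_{--})^{-1}\C_{-+}y^j_+,\qquad p_j=|B|^{1/2}y^j .
\eq
By construction $(\C+sJ)y^j=\Sigma(s)y^j_+$, and therefore
\bq
\lb{A.9}
(BA+s)p_j=J|B|^{1/2}(\C+sJ)y^j=|B|^{1/2}\Sigma(s)y^j_+\to0 .
\eq
Moreover, $\la Jp_j,Ap_j\ra+s\|y^j\|^2=\la y_+^j,\Sigma(s)y^j_+\ra\to0$. Since $\|A\|\le1$ and
$\|y^j\|\ge1$, this gives $\|p_j\|^2\ge s-o(1)$. After normalization, the $p_j$ satisfy
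Eq.~(\ref{2.7}) with $\Gamma^2=s\ge s_0$.

\end{document}
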